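# Fragile cycles on every manifold and of every coindex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonatti and Díaz constructed a hypersurface of diffeomorphisms of $S^2\times S^1$ whose heterodimensional cycles cannot be stabilized. They asked whether such *fragile* cycles exist on every 3-manifold, and whether they can be partially hyperbolic with one-dimensional centre. We prove their theorem on every closed manifold of dimension at least three, in every isotopy class, and for every pair of indices. The examples are $C^0$-dense and locally $C^1$-dense. We also prove that every fragile cycle of coindex one is a $C^1$-limit of homoclinic tangencies of one of its two saddles. So the first question has a positive answer and the second a negative one.

## 1. Introduction

Let $M$ be a closed connected manifold of dimension $d\ge3$. The *index* of a saddle is the dimension of its stable manifold. Saddles $p,q$ of $f$, of indices $j>i$ respectively, form a *cycle of type $(i,j)$* if the unstable manifold of each of the orbits $O(p),O(q)$ meets the stable manifold of the other. The *coindex* is $j-i$.

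The cycle can be *stabilized* if there are $g$ arbitrarily $C^1$-close to $f$ having a $C^1$-robust heterodimensional cycle between basic sets that contain the continuations $p_g$ and $q_g$. Otherwise it is *fragile*. A saddle is *isolated* if its chain recurrence class is its orbit.

**Definition.** A cycle of $f$ of type $(i,j)$ is *isolating* if there are a neighbourhood $\mathcal U\subset\mathrm{Diff}^1(M)$ of $f$ and a $C^1$ submanifold $\Sigma\subset\mathcal U$ of codimension $j-i$ such that:

1. $p_g$ and $q_g$ form a cycle for $g\in\mathcal U$ if and only if $g\in\Sigma$;
2. for every $g\in\mathcal U\setminus\Sigma$, at least one of $p_g,q_g$ is isolated;
3. if $j-i=1$, then $\mathcal U\setminus\Sigma$ has two components, with $p_g$ isolated on one and $q_g$ isolated on the other.

An isolating cycle is fragile, because a robust cycle would put $p_g$ and $q_g$ in the same chain class for an open set of $g$.

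### Previous results

The main theorem of Bonatti and Díaz [BD12] gives an isolating cycle of type $(1,2)$ on $S^2\times S^1$. By a normally contracting embedding they deduce fragile cycles of coindex one in dimension $d\ge4$. They ask three questions.

- Does every 3-manifold carry a fragile cycle (Question 1)?
- Can the chain class of the cycle be partially hyperbolic with three one-dimensional bundles (Question 6.1)? They expect that it can.
- Can a hypersurface of fragile cycles be accumulated by others (Question 6.2)?

Every coindex-one cycle generates robust cycles, by [BD08] in the $C^1$ topology and by Li and Turaev [LT] in the $C^r$ topology. Bonatti, Díaz and Kiriki [BDK] showed that such a cycle can be stabilized unless it is twisted and both homoclinic classes are trivial. Li and Turaev determined which non-degenerate coindex-one cycles can be stabilized *inside a small neighbourhood of the cycle*. Failure of this local property does not imply fragility. A class of coindex-two cycles generates robust cycles [BDKLP], and their stabilization is left open there.

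I know of no earlier fragile cycle on a 3-manifold other than $S^2\times S^1$, and of none with coindex greater than one.

### New results

**Theorem A.** *Let $1\le i<j\le d-1$.*

*(a) Every isotopy class of diffeomorphisms of $M$ contains a $C^\infty$ diffeomorphism with an isolating cycle of type $(i,j)$ between two fixed points.*

*(b) The $C^\infty$ diffeomorphisms with an isolating cycle of type $(i,j)$ are $C^0$-dense in every isotopy class.*

*(c) They are $C^1$-dense in a nonempty open set $\mathcal O\subset\mathrm{Diff}^1(M)$, which does not depend on $(i,j)$.*

This covers every manifold and every type for which a cycle can exist. Part (a) answers Question 1. By (c), each of our hypersurfaces in $\mathcal O$ is accumulated by others, associated to other saddles, so the situation of Question 6.2 does occur.

The next theorem shows that the homoclinic criterion of [BDK, Theorem 1] fails in every higher coindex.

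**Theorem B.** *If $1\le i$ and $i+2\le j\le d-1$, every isotopy class contains a $C^\infty$ diffeomorphism with a fragile cycle of type $(i,j)$ in which $q$ has a non-trivial homoclinic class.*

The last theorem concerns all fragile cycles of coindex one.

**Theorem C.** *Let $f\in\mathrm{Diff}^1(M)$ have a fragile cycle of type $(s,s+1)$ between $p$ and $q$.*

*(a) There are $g$ arbitrarily $C^1$-close to $f$ with a homoclinic tangency of $O(p_g)$ or of $O(q_g)$.*

*(b) The chain class of $p$ and $q$ has no dominated splitting into bundles of dimensions $s$, $1$, $d-s-1$, in this order.*

Thus Question 6.1 has a negative answer. Also, far from homoclinic tangencies every coindex-one cycle can be stabilized, whether or not it is twisted.

The idea of making the chain class cuspidal at a saddle comes from [BD12], where a surgery forces the manifold to be $S^2\times S^1$. We use a skew product over a horseshoe in a ball, as in [DHRS, BCGP]. Our fibre maps act on a box of dimension at least two. One of them creates the cusp, and the other, of Hénon type, turns it through a right angle.

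**Conventions.** We write $|\cdot|$ for the maximum norm. A *box* is a product of compact intervals. We use the *disc theorem* of Palais and Cerf [P]: two equally oriented smooth embeddings of a box into a connected oriented manifold of the same dimension differ by a compactly supported ambient isotopy.

## 2. The model

All maps in this section are $C^\infty$.

**Lemma 1.** *Let $D\subset\mathbb R^m$ be a box and $Y=[-3,3]^u$, with $m,u\ge1$, and let $\mu\ge10$. There are*

- *disjoint closed cubes $V_0,V_1\subset(-1,1)^u$,*
- *affine bijections $A_k:V_k\to[-2,2]^u$ whose linear parts are diagonal with entries $\pm\mu$,*
- *affine contractions $F_0,F_1:D\to\operatorname{int}D$ with disjoint images,*

*and an embedding $F:D\times Y\to\operatorname{int}(D\times Y)$ such that*
$$
F(w,y)=(F_k(w),A_ky)\ \text{ if } y\in V_k,\qquad F\big(D\times(Y\setminus(V_0\cup V_1))\big)\subset\{|y|>2\}. \tag{1}
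$$
*If $m\ge2$, one may instead prescribe $F_0,F_1$ to be any embeddings $D\to\operatorname{int}D$ with disjoint images, with $F_0$ preserving and $F_1$ reversing orientation. In either case $F$ can be chosen to preserve or to reverse orientation.*

*Proof.* For $m=u=1$ take Smale's horseshoe with two affine legs, with the bend and the two ends in $\{|y|>2\}$. Both factors are increasing on the first leg and decreasing on the second.

In general, take the product of this map with increasing affine contractions in the other coordinates of $D$. In each other coordinate of $Y$, use an increasing embedding $[-3,3]\to(-3,3)$ equal to $t\mapsto\mu t$ on $[-2/\mu,2/\mu]$. This proves the first assertion. Call the resulting contractions $H_0,H_1$.

Let $m\ge2$ and let $F_0,F_1$ be prescribed. Apply the disc theorem first in $\operatorname{int}D$ and then in the connected manifold $\operatorname{int}D\setminus F_0(D)$. We get a diffeomorphism $h$ of $D$ with $hH_k=F_k$ for $k=0,1$. Postcompose the horseshoe with $h\times\mathrm{id}$.

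To change the orientation of $F$, postcompose with $y_1\mapsto-y_1$. ∎

### Seeds

Fix $i<j$. Put $Z=[-1,1]^{j-1}$, $e=(1,0,\dots,0)$ and
$$Z_-=\{z\in\operatorname{int}Z:-\tfrac12<z_1<0\},\qquad z_*=-\tfrac34e,\qquad L=\operatorname{diag}(\tfrac1{10},\tfrac1{20},\dots,\tfrac1{20}).$$
A *seed* is an orientation-preserving embedding $\psi:Z\to Z_-$ with a hyperbolic fixed point $z_q$ of index $i$ such that $z_*\in W^s(z_q)$.

Suppose $j\ge3$. Let $\hat\psi:Z\to\operatorname{int}Z$ be an orientation-preserving embedding with a hyperbolic fixed point of index $i$ whose stable manifold contains a point $\hat z\in\operatorname{int}Z\setminus\hat\psi(Z)$. Then $\hat\psi$ is conjugate to a seed by a diffeomorphism of $Z$. Indeed, first move $\hat\psi(Z)$ into $Z_-$, and then move $\hat z$ to $z_*$ in the connected complement.

We use two seeds.

**Seed A.** If $j-i=1$, let $\psi(z)=Lz-e/4$. If $j-i\ge2$, let $\psi$ be a seed conjugate to
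$$\hat\psi(s,t)=\big(s/2,\ \tfrac12\tanh4t_1,\dots,\tfrac12\tanh4t_{j-1-i}\big),\qquad (s,t)\in[-1,1]^i\times[-1,1]^{j-1-i},$$
with $z_q$ corresponding to the origin.

**Seed B** (for $j-i\ge2$). Let $\psi$ be a seed conjugate to the orientation-preserving horseshoe of Lemma 1 with $(m,u)=(i,j-1-i)$. Let $z_q$ correspond to the fixed point in the first leg. It has transverse homoclinic points.

In both cases the stable manifold reaches the boundary of the box, so a point $\hat z$ exists.

### The fibre maps

Fix a seed $\psi$ and a number $\beta>\max(1,\sup\|D\psi\|)$. Let $D=[-2,4]\times Z$, with points $w=(x,z)$. Choose the following data.

- A map $\varphi:[-2,4]\to(-2,4)$ with $\varphi'>0$. Its fixed points are the sinks $-1,1,3$ and the sources $0,2$. It equals $1+(x-1)/20$ near $1$, and equals $\beta x$ on $[-r,r]$ for some $r\in(0,\frac14)$.
- A function $\chi:[-2,4]\to[0,1]$ equal to $0$ on $[\frac34,\frac54]$ and to $1$ outside $(\frac12,\frac32)$.
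- A smooth family of embeddings $\psi_x:Z\to\operatorname{int}Z$ such that
$$\psi_x=\psi\ \ (x\le\tfrac14),\qquad \psi_x(Z)\subset Z_-\ \ (x\le\tfrac12),\qquad \psi_x(z)=Lz-\tfrac14\chi(x)e\ \ (x\ge\tfrac25).$$
It exists because any two orientation-preserving embeddings of $Z$ in $Z_-$ are isotopic.

Define
$$F_0(x,z)=(\varphi(x),\psi_x(z)),$$
$$F_1(x,z)=\Big(3\chi(x)-\frac{z_1}4,\ -\frac34-\frac{x-1}{20},\ \frac{z_2}2,\dots,\frac{z_{j-1}}2\Big).$$
Both are embeddings of $D$ in $\operatorname{int}D$. Their images lie in $\{z_1>-\frac12\}$ and $\{z_1<-\frac12\}$ respectively. The map $F_0$ preserves orientation. The map $F_1$ reverses it, since its Jacobian in $(x,z_1)$ is $-1/80$.

Let $u=d-j$ and $\mu>\max(\beta,10)$. Lemma 1 gives an embedding $F$ of $N=D\times Y$ into its interior, which we call the *model*. Put $B_k=D\times V_k$.

Let $y_0\in\operatorname{int}V_0$ be the fixed point of $A_0$, and let $\bar p=(1,0)\in D$. Then
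$$p=(\bar p,y_0),\qquad q=(0,z_q,y_0)$$
are hyperbolic fixed points of $F$ of indices $j$ and $i$. They form a cycle:

- $W^s(p)$ contains $(0,2)\times Z\times\{y_0\}$ and $W^u(q)$ contains $[-r,r]\times\{z_q\}\times V_0$. These pieces meet transversally, so the intersection persists under perturbation.
- $W^u(p)$ contains $\{\bar p\}\times[-2,2]^u$, and $F_1(\bar p)=(0,z_*)$. Hence
$$P_F:=(0,z_*,y_0)\in W^u(p)\cap W^s(q).$$

## 3. Perturbations of the model

Let $G:N\to\operatorname{int}N$ be a $C^1$ embedding sufficiently $C^1$-close to $F$. It need not be a skew product. We write $o(1)$ for quantities that tend to $0$ as $G\to F$, uniformly in the points considered.

### Trapping

Let
$$T=\{|y|\ge1\}\cup\{x\le-r\}\cup\{x\ge\tfrac52\}\subset N.$$
We have $\varphi(-r)<-r$ and $\varphi(\frac52)>\frac52$, and $F_1$ maps $\{\chi=1\}$ into $\{x\ge\frac{11}4\}$. With (1), this shows that $F$ maps each of the compact sets
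$$T,\qquad \overline{N\setminus(B_0\cup B_1)},\qquad B_1\cap\{x\le\tfrac12\}$$
into $\operatorname{int}T$. Hence so does $G$.

Let $\Lambda_G$ be the compact set of points having a full $G$-orbit in $N\setminus\operatorname{int}T$. Then
$$
\Lambda_G\subset\big(B_0\cap\{x>-r\}\big)\cup\big(B_1\cap\{x>\tfrac12\}\big). \tag{2}
$$
As $G\to F$, every limit of points of $\Lambda_G$ lies in $\Lambda_F$.

### Two invariant graphs

Both graphs below are given by the usual graph transform [HPS].

The local unstable manifold of $p_G$ is a graph
$$\Gamma=\{w=\gamma(y):|y|\le\tfrac32\},$$
with $\gamma$ being $C^1$-close to the constant $\bar p$. It satisfies $G(\Gamma\cap B_0)\cap\{|y|\le\frac32\}=\Gamma$. Put $\tilde w=w-\gamma(y)$, and let $\tilde z_1$ be the $z_1$-component of $\tilde w$.

Fix a ball $U_p\subset D$ around $\bar p$ on which $F_0$ is affine. Its linear part is $\hat L=\operatorname{diag}(\frac1{20},L)$. For $\xi=(w,y)\in\Lambda_G\cap(U_p\times V_0)$, compare $G\xi$ with the point $G(\gamma(y),y)\in\Gamma$. This gives
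$$
\tilde w(G\xi)=\hat L\,\tilde w(\xi)+o(1)|\tilde w(\xi)|. \tag{3}
$$

On $R=[-r,r]\times Z\times V_0$ we have $F(x,z,y)=(\beta x,\psi(z),A_0y)$. The disc $\{x=0,\ y=y_0\}$ is mapped into its own interior. It is normally expanded, by the choice of $\beta$ and $\mu$. It therefore persists as a graph
$$S=\{(x,y)=\sigma(z):z\in Z\},\qquad G(S)\subset S,$$
with $\sigma$ being $C^1$-close to the constant $(0,y_0)$.

Put $(\hat x,\hat y)=(x,y)-\sigma(z)$ on $N$. Comparing $\xi\in R$ with the point of $S$ having the same $z$-coordinate gives
$$
(\hat x,\hat y)(G\xi)=(\beta\hat x,\ DA_0\,\hat y)+o(1)|(\hat x,\hat y)|, \tag{4}
$$
where the right side is evaluated at $\xi$. So $G$ uniformly expands $|(\hat x,\hat y)|$ on $R$. In particular, a forward orbit that stays in $R$ lies in $S$, and $q_G\in S$.

### The splitting parameter

The set $\Delta=G(\Gamma\cap B_1)\cap\{|y|\le\frac32\}$ is a piece of $W^u(p_G)$. It is a graph over $\{|y|\le\frac32\}$, $C^1$-close to the constant $(0,z_*)$. By the contraction principle it contains exactly one point $P_G$ with $\hat y=0$, and $P_G\to P_F$ as $G\to F$. Define
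$$\tau=\tau(G)=\hat x(P_G).$$
Since the slopes of $\Delta$ and $S$ are $o(1)$,
$$
\hat x=\tau+o(1)|\hat y|\quad\text{on }\Delta. \tag{5}
$$

**Lemma 2 (the cusp).** *There is $c>0$, independent of $G$, such that $\tilde z_1\le-c|\tilde w|$ on $\Lambda_G$.*

*Proof.* Consider one step of an $F$-orbit in $\Lambda_F$. Either the new value of $z_1$ is negative, or the step uses $F_0$ with $x>\frac12$ and the new value is $z_1/10-\chi(x)/4$. Backward orbits are bounded, so $z_1\le0$ on $\Lambda_F$.

If $z_1=0$ at a point of $\Lambda_F$, then all its preimages lie in $B_0$ and have $z_1=0$ and $\chi(x)=0$. Along this backward orbit $x\in[\frac12,\frac32]$ and $F_0=(\varphi,L)$, so $w=\bar p$. Thus $z_1<0$ on $\Lambda_F\setminus\{w=\bar p\}$.

The embedding $F_0$ fixes $\bar p$, and $\bar p\notin F_1(D)$. So there is $\rho>0$, independent of $G$, such that every $\xi\in\Lambda_G$ with $|\tilde w(G\xi)|\le\rho$ lies in $U_p\times V_0$.

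By compactness there is $c\in(0,1)$ with $z_1<-c|w-\bar p|$ on $\Lambda_F\cap\{|w-\bar p|\ge\rho\}$. Since limits of points of $\Lambda_G$ lie in $\Lambda_F$, the desired inequality holds on $\Lambda_G\cap\{|\tilde w|\ge\rho\}$.

The map $\hat L$ sends every nonzero vector of the closed cone $\{\tilde z_1\le-c|\tilde w|\}$ into the interior of that cone. So the inequality is preserved by each step to which (3) applies.

Now let $\xi\in\Lambda_G$ with $0<|\tilde w(\xi)|<\rho$. By (3), $|\tilde w|$ grows by a factor of at least $5$ at each backward step until it first becomes at least $\rho$. The inequality holds at that point, and therefore at $\xi$. The case $\tilde w=0$ is trivial. ∎

**Proposition 3.**

*(a) If $\tau<0$, then $W^u(p_G)\cap\Lambda_G=\{p_G\}$.*

*(b) Let $\tau\ge0$, and consider an orbit in $\Lambda_G$ that stays in $R$ for all large times. Either the whole orbit lies in $S$, or $\tau=0$ and the orbit passes through $P_G\in S$.*

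*Proof.* (a) Let $E=\{\xi\in\Lambda_G:\hat x<\frac r4|\hat y|\}$. On $\Lambda_G$ we have $|\hat y|<2$, so $x<r$ on $E$. By (2), $E\subset R$.

Since $\mu>\beta$, the linear map in (4) sends every nonzero vector of the closed cone $\{\hat x\le\frac r4|\hat y|\}$ into its interior. Hence $G(E)\subset E$. But $|(\hat x,\hat y)|$ is bounded, nonzero and uniformly expanded on $E$. So $E$ is empty.

If $\tau<0$, then (5) gives $\Delta\cap\Lambda_G\subset E=\emptyset$. An orbit in $W^u(p_G)\cap\Lambda_G$ other than $p_G$ lies in $\Gamma\cap B_0$ in the distant past. Since $G$ expands $\Gamma\cap B_0$, the orbit eventually reaches $\Gamma\cap B_1$, and then $\Delta$. This is impossible.

(b) The orbit is eventually in $S$. If it is not contained in $S$, it has a point $\xi=(w,y)\notin S$ with $G\xi\in S$.

If $\xi\in B_0$, then $x(G\xi)=o(1)$ forces $x(\xi)=o(1)$. So $\xi\in R$, and (4) gives $\xi\in S$, a contradiction. Hence $\xi\in B_1$.

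Put $\xi'=(\gamma(y),y)\in\Gamma\cap B_1$ and $\tilde w=\tilde w(\xi)$. Then
$$G\xi-G\xi'=\big(F_1(w)-F_1(\gamma(y)),\,0\big)+o(1)|\tilde w|.$$
In particular $G\xi'\in\Delta$. Since $\chi\ge0$ and $\chi$ vanishes near $1$, Lemma 2 shows that the $x$-component of $F_1(w)-F_1(\gamma(y))$ is
$$3\chi(x)-\tilde z_1/4\ \ge\ c|\tilde w|/4 .$$
Now $\hat x(G\xi)=0$, $\hat y(G\xi)=0$, and $\sigma$ has slope $o(1)$. Therefore
$$\hat x(G\xi')\le-\big(\tfrac c4-o(1)\big)|\tilde w|,\qquad |\hat y(G\xi')|=o(1)|\tilde w|.$$
By (5), $\tau\le-\frac c5|\tilde w|$. As $\tau\ge0$, we get $\tau=0$ and $\tilde w=0$. So $G\xi=G\xi'$ is the point of $\Delta$ with $\hat y=0$, which is $P_G$. ∎

## 4. Proofs of Theorems A and B

We use a standard lemma of Butler–McGehee type.

**Lemma 4.** *Let $K$ be the maximal invariant set of a diffeomorphism of $M$ in a compact set $U$, with $K\subset\operatorname{int}U$. Let $C$ be a chain class that meets $K$ and is not contained in $K$. Then some point of $C\setminus K$ has its forward orbit in $U$, and some point of $C\setminus K$ has its backward orbit in $U$.*

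*Proof.* Being invariant, $C$ has a point outside $U$. Join it to $C\cap K$ by an $\varepsilon$-pseudo-orbit in $C$, and continue along a true orbit in $K$. Let $\xi_\varepsilon$ be the last point outside $\operatorname{int}U$. A limit point of $\xi_\varepsilon$ as $\varepsilon\to0$ lies in $C\setminus K$, and all its positive iterates lie in $U$. Its image is the required point. The backward statement is symmetric. ∎

Say that $f$ *contains the model* if $N$ is smoothly embedded in $M$ so that, for some $n\ge1$,
$$f^n|_N=F,\qquad f^l(N)\cap N=\emptyset\quad(0<l<n).$$
For $g$ near $f$, Section 3 applies to $G=g^n|_N$. Since $N$ and $T$ are trapping regions for $g^n$, the $g^n$-chain classes of $p_G$ and $q_G$ lie in $\Lambda_G$. The corresponding classes for $g$ are the unions of their $g$-iterates. Lemma 4 and Proposition 3(a) therefore give
$$
\tau(G)<0\ \Longrightarrow\ p_g\text{ is isolated}. \tag{6}
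$$

For small $v\in\mathbb R^d$, let $g_v$ be $g$ postcomposed with a smooth local perturbation that equals the translation by $v$ near $P_F$. Take its support in a small ball around $P_F$ inside $F(\operatorname{int}B_1)$. Its return map $G_v$ equals $G$ on $B_0$. So $\Gamma$ and $S$ are unchanged, and $\Delta$ is translated by $v$ near $P_F$.

**Proposition 5.** *Suppose $f$ contains the model.*

*(a) With Seed A, the cycle between $p$ and $q$ is isolating.*

*(b) With Seed B, the cycle is fragile and $q$ has a non-trivial homoclinic class.*

*Proof.* (a) Fix a small compact neighbourhood $U\subset R$ of $q$. The points whose forward $G$-orbits stay in $U$ form $W^s_{loc}(q_G)$, and $q_G$ is the only full orbit in $U$. We claim that for some $n_0$ independent of $G$,
$$
G^l\big(S\cap W^s(q_G)\big)\subset U\quad\text{for all }l\ge n_0. \tag{7}
$$

Use on $Z$, and hence on $S$, the coordinates $(s,t)$ of Seed A. If $j-i=1$, read $t$ as identically zero. The seed attracts the disc $\{t=0\}$ uniformly to $z_q$. So for large $n_0$ and then small $\delta>0$, the map $F^{n_0}$ sends $\{x=0,\ y=y_0,\ |t|\le\delta\}$ into $\operatorname{int}U$. Also, the seed maps $\{|t|\ge\delta\}$ into $\{|t|>\delta\}$. Both properties persist for $G|_S$. Thus the forward invariant set $S\cap W^s(q_G)$ lies in $\{|t|<\delta\}$, and (7) follows.

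Take $n_0$ large, and let $\Omega_G$ be the part of $G^{-n_0}(W^s_{loc}(q_G))$ in a small fixed neighbourhood of $P_F$. It is an $i$-dimensional manifold. It lies in $S$, since the forward orbits of its points stay in $R$.

For $G=F$, the tangent spaces of $\Delta$ and $\Omega_F$ at $P_F$ are in direct sum. Choose a complement $E^\circ$ of this sum. It has dimension $j-i$. When $j-i=1$, take the $x$-axis.

Compact parts of the invariant manifolds have parametrizations that are jointly $C^1$ in the point and in $g\in\mathrm{Diff}^1(M)$. This follows from Irwin's proof [I] of the stable manifold theorem by the implicit function theorem, since evaluation $(g,\xi)\mapsto g(\xi)$ is $C^1$. So there is a unique small vector $\Theta(g)\in E^\circ$ such that $\Delta-\Theta(g)$ meets $\Omega_G$ near $P_F$, and $\Theta$ is $C^1$.

We have $\Theta(g_v)=\Theta(g)+v$ for small $v\in E^\circ$, so $\Theta$ is a submersion. Let $\mathcal U$ be a small convex neighbourhood of $f$ in a chart in which $\Theta$ is linear, and let $\Sigma=\Theta^{-1}(0)\cap\mathcal U$. Every $g\in\Sigma$ has a cycle between $p_g$ and $q_g$.

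Conversely, suppose that $g\in\mathcal U$ and neither saddle is isolated. By (6), $\tau\ge0$. By Lemma 4 there is an orbit in $\Lambda_G\cap W^s(q_G)$ other than $q_G$. It is not contained in $S$, since by (7) it would then be contained in $U$. By Proposition 3(b) it passes through $P_G\in S$. By (7), $P_G\in\Omega_G$. Hence $g\in\Sigma$.

Saddles in a cycle are not isolated, so this proves conditions 1 and 2 of the definition.

If $j-i=1$, then $\Omega_G\subset S$ and the choice of $E^\circ$ give $\Theta=\tau$. The components of $\mathcal U\setminus\Sigma$ are $\{\tau<0\}$ and $\{\tau>0\}$. On the first, $p_g$ is isolated by (6). On the second, the argument just given shows that $q_g$ is isolated. This is condition 3.

(b) Since $F$ is a product on $R$, the transverse homoclinic points of $z_q$ give transverse homoclinic points of $q$.

The maximal invariant set of $G$ in $R$ is $K=\bigcap_{l\ge0}G^l(S)\subset\operatorname{int}R$. If $\tau>0$, Lemma 4 and Proposition 3(b) show that the $g^n$-chain class of $q_G$ lies in $K$. So it does not contain $p_G$. Together with (6), this puts $p_g$ and $q_g$ in different chain classes whenever $\tau\ne0$.

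The condition $\tau\ne0$ is dense near $f$, because taking $v$ along the $x$-axis changes $\tau$ by $v$. So the cycle is fragile. ∎

It remains to place the model in $M$.

**Proof of Theorem A(a), A(b) and Theorem B.** Let $f_0$ be smooth, with a periodic point $o$ of period $n$. Take a small open coordinate ball $Q$ around $o$. Identify $N$ with a much smaller box around $o$, so that $f_0^n(N)\subset Q$ and $f_0^l(N)\cap Q=\emptyset$ for $0<l<n$.

Choose $F$ with the same orientation behaviour as $f_0^n|_N$. The disc theorem gives $h$, isotopic to the identity with support in $Q$, such that $hf_0^n=F$ on $N$. Then $f=hf_0$ contains the model. It is isotopic to $f_0$, and it is $C^0$-close to $f_0$ when $Q$ is small.

Every isotopy class contains a smooth $f_0$ with a fixed point. Every diffeomorphism is $C^0$-close to an isotopic smooth one with a periodic point: smooth it, and close a near return of a recurrent orbit. Now apply Proposition 5. ∎

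**Proof of Theorem A(c).** By [BCVW, §4], which builds on [BD03], there is a nonempty open set $\mathcal O\subset\mathrm{Diff}^1(M)$ in which a dense set of diffeomorphisms have a periodic point whose derivative at the period is the identity. Smooth such a map and linearize it near that orbit. We obtain a dense set of smooth $f_0\in\mathcal O$ having a coordinate ball $Q'$ and $n\ge1$ with $f_0^n=\mathrm{id}$ on $Q'$ and $f_0^l(Q')\cap Q'=\emptyset$ for $0<l<n$. We insert the model by the fragmentation argument of [BD03].

Take $F$ orientation-preserving. By the disc theorem it extends to a diffeomorphism $\Phi$ of $\mathbb R^d$ that is isotopic to the identity with support inside a ball $Q\supset N$. Subdividing the isotopy gives $\Phi=\Phi_m\cdots\Phi_1$, where the $\Phi_l$ are supported in $Q$ and are uniformly $C^1$-close to the identity for large $m$.

Let $\varrho$ be a diffeomorphism supported in the Euclidean ball of radius $2$ and equal on the unit ball to the rotation by $2\pi/m$ in the first two coordinates. For large $m$ it can be taken $C^1$-close to the identity. Choose a similarity $\alpha$ such that the balls $Q_l=\varrho^l\alpha(Q)$, $0\le l<m$, are disjoint and lie in the unit ball. Put
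$$h=\varrho^{l+1}\alpha\,\Phi_{l+1}\,\alpha^{-1}\varrho^{-l}\ \text{ on }Q_l,\qquad h=\varrho\ \text{ elsewhere}.$$
Conjugation by a similarity preserves the Euclidean norm of $D\Phi_l-\mathrm{Id}$. So $h$ is $C^1$-close to the identity. Moreover $h^m=\alpha\Phi\alpha^{-1}$ on $Q_0$.

Rescale $h$ so that it is supported in $Q'$. Then $hf_0$ is $C^1$-close to $f_0$ and contains the model, with return time $nm$. Apply Proposition 5(a). ∎

## 5. Proof of Theorem C

The notation of this section is independent of Sections 2–4. We use three published results.

**Fact 1** [BDK, Theorem 1]. *A coindex-one cycle can be stabilized if one of its saddles has a non-trivial homoclinic class.*

**Fact 2** ([BD08, Proposition 3.5]; [BDK, Theorem 2, Corollary 2 and §4]). *If $f$ has a fragile cycle of type $(s,s+1)$, there are $g$ arbitrarily $C^1$-close to $f$ for which the continuations of $p,q$ form a simple twisted cycle.*

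With $u=d-s-1$, a *simple twisted cycle* has the following form.

- There are charts centred at $p$ and $q$, which are products of balls with coordinates $(x^s,x^c,x^u)\in\mathbb R^s\times\mathbb R\times\mathbb R^u$. In them the return maps are linear, equal to $A=(A^s,\lambda,A^u)$ at $p$ and $B=(B^s,\beta,B^u)$ at $q$. Here $A^u$ is an expansion, $B^s$ is a contraction, and
$$\|A^s\|<\lambda<1<\beta<\|(B^u)^{-1}\|^{-1}.$$
- An iterate $T_1$ of $g$ sends a point $(0,0,e^u)$ of the chart at $p$ to a point $\zeta=(e^s,0,0)$ of the chart at $q$.
- An iterate $T_2$ of $g$ sends $(0,1,0)$ in the chart at $q$ to $(0,1,0)$ in the chart at $p$.
- Near these points, $T_1$ and $T_2$ are products of affine maps of the three factors. Their central factors are $t\mapsto at$ and $t\mapsto1+b(t-1)$, with $a>0$ and $b\ne0$.

We have directed both central axes towards the heteroclinic orbit followed by $T_2$. With this convention, "twisted" means $\lambda,\beta,a>0$. This is type I in [LT].

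**Fact 3** (Hayashi's connecting lemma [H], in the form of [WX]). *Let $\xi$ be a non-periodic point of $g$ and $\mathcal V$ a $C^1$-neighbourhood of $g$. There is $\ell_0$ such that for every small $\delta>0$ there is $\delta'>0$ with the following property. Put $\mathcal T=\bigcup_{l=1}^{\ell_0}g^{-l}(\mathrm{Ball}(\xi,\delta))$. Suppose $\xi_-,\xi_+\notin\mathcal T$, and a positive iterate of $\xi_-$ and a negative iterate of $\xi_+$ lie in $\mathrm{Ball}(\xi,\delta')$. Then some $h\in\mathcal V$, equal to $g$ outside $\mathcal T$, has $\xi_+$ on the forward orbit of $\xi_-$.*

By the definition of fragility, $f$ has an open neighbourhood in which every cycle between the continuations of $p$ and $q$ is fragile. Take $g$ as in Fact 2 in this neighbourhood. For part (a), it suffices to approximate $g$ by homoclinic tangencies of $O(p)$ or $O(q)$. Suppose that this is impossible.

Extend the linear coordinates by the dynamics to global identifications
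$$W^u(q)\cong\mathbb R\times\mathbb R^u,\qquad W^s(p)\cong\mathbb R^s\times\mathbb R .$$
We give these manifolds the topology of these coordinates. Let $c_q$ and $c_p$ be the central coordinates. Their zero sets are the strong manifolds $W^{uu}(q)$ and $W^{ss}(p)$. Call the $x^u$-direction *vertical*. For $k\in\mathbb Z$, consider the closed set
$$X_k=\{(\xi,\xi')\in W^u(q)\times W^s(p):g^k(\xi)=\xi'\}.$$
We regard $c_q(\xi)$ and $c_p(\xi')$ as functions on $X_k$.

We will show that $|c_q|$ and $|c_p|$ vary in opposite directions on every $X_k$. We then find a curve, going once more around the cycle, on which they vary in the same direction.

### Step 1. Each $X_k$ is a $C^1$ curve on which $dc_q$ and $dc_p$ never vanish

Suppose that at some $\xi\in W^u(q)\cap W^s(O(p))$ the tangent space of $W^s(O(p))$ contains a nonzero vector of $\ker dc_q$. After backward iteration, $\xi=(0,c,y)$ lies well inside the chart at $q$, and this vector is vertical.

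For large $n$, perturb $g$ by a local translation near $\zeta$, so that $T_1$ becomes $T_1+(0,\beta^{-n}c,0)$. Then $W^u(O(p))$ contains a vertical disc through $(e^s,\beta^{-n}c,(B^u)^{-n}y)$. Its image under $B^n$ contains a vertical disc through
$$\xi_n=((B^s)^ne^s,c,y).$$
Since $\xi_n\to\xi$, a second small translation, supported near $\xi$, moves $\xi_n$ to $\xi$.

The two supports can be fixed small balls that meet the closure of $O(\zeta)\cup O(\xi)$ only at their centres. For large $n$ the orbit just constructed visits each ball once. It is homoclinic to $O(p)$, and the two invariant manifolds share a vertical tangent vector at $\xi$. The perturbations tend to $0$ in the $C^1$ topology, contrary to our assumption.

Applying the same argument to $g^{-1}$ and counting dimensions, we obtain at every point of $X_k$
$$Dg^k(\ker dc_q)\oplus TW^s(p)=TM=Dg^k(TW^u(q))\oplus\ker dc_p .$$
In particular the intersection is transverse. So $X_k$ is a closed one-dimensional $C^1$ submanifold without boundary, possibly disconnected or empty. Neither $dc_q$ nor $dc_p$ vanishes on its tangent lines.

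### Step 2. On $X_k$, the functions $c_q,c_p$ have no zeros, and $|c_q|+|c_p|$ is proper

Let $X=W^u(q)\cap W^s(O(p))$. We claim that the closure of $X$ in $W^u(q)$ contains no point $\xi\in W^{uu}(q)\setminus\{q\}$.

Suppose it does. The orbit of $\xi$ misses the compact invariant set $K=O(p)\cup O(q)\cup O(\zeta)$. Apply Fact 3 at $\xi$, with $\overline{\mathcal T}$ disjoint from $K$. Let $\xi_-$ be a distant backward iterate of $\xi$. Let $\xi_+$ be a distant forward iterate of a point of $X$ close to $\xi$. The backward orbit of $\xi_-$ and the forward orbit of $\xi_+$ avoid $\overline{\mathcal T}$.

We obtain $h$ arbitrarily close to $g$, and equal to $g$ near $K$, for which $W^{uu}(O(q))$ meets $W^s(O(p))$. These manifolds have complementary dimensions. A further small perturbation away from $K$ makes the intersection transverse. This intersection and the orbit of $\zeta$ give a cycle for $h$.

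For $h$, the manifold $W^u(O(p))$ still contains vertical discs of a fixed small radius centred at the points $((B^s)^ne^s,0,0)$. They converge in $C^1$ to a neighbourhood of $q$ in $W^{uu}(q)$. Their iterates therefore meet $W^s(O(p))$ transversally, so $p$ has a non-trivial homoclinic class. By Fact 1 the cycle of $h$ can be stabilized. This contradiction proves the claim.

Since $q\notin X$, the claim gives $c_q\ne0$ on $X$.

Suppose that $(c_n,y_n)\in X$, with $c_n$ bounded and $|y_n|\to\infty$. Apply powers $B^{-k_n}$, with $k_n\to\infty$, that bring $y_n$ into a fixed compact subset of $\mathbb R^u\setminus\{0\}$. The central coordinates then tend to $0$, contradicting the claim. So any subset of $X$ on which $c_q$ is bounded is bounded in $W^u(q)$.

The symmetric statements hold in $W^s(p)$. Since $X_k$ is closed, Step 2 follows.

### Step 3. Monotonicity

On each component of $X_k$, the proper $C^1$ function $|c_q|+|c_p|$ attains a minimum. At that point $d|c_p|=-d|c_q|$. By Step 1 and connectedness,
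$$
\frac{d|c_p|}{d|c_q|}<0\quad\text{everywhere on every }X_k. \tag{8}
$$

Write $T_2=g^k$. Let $\mathcal C$ be the component of $X_k$ containing the pairs $\big((0,t,0),T_2(0,t,0)\big)$ for $t$ near $1$. Both $c_q$ and $c_p$ are positive on $\mathcal C$, and (8) gives $b<0$.

The function $c_q$ maps $\mathcal C$ diffeomorphically onto an open interval containing $1$. On the part where $c_q\ge1$ we have $0<c_p\le1$. If the interval were bounded above, this part would be compact by Step 2, which is impossible for a half-open interval. Hence
$$
c_q(\mathcal C)\supset[1,\infty). \tag{9}
$$

### Step 4. A curve that violates (8)

Since $a>0$, for each large $m$ there is $n=n(m)$ with $\beta^na\lambda^m\in[1,\beta]$. Along a subsequence these numbers converge to some $c_*\ge1$. By (9) there is $(\xi_*,\xi_*')\in\mathcal C$ with $c_q(\xi_*)=c_*$.

Fix $\ell$ so large that
$$\xi=B^{-\ell}\xi_*=(0,\beta^{-\ell}c_*,y)$$
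lies well inside the chart at $q$. Let $k'$ satisfy $g^{k'}(\xi)=\xi_*'$. Let $W$ be the preimage under $g^{k'}$ of a small neighbourhood of $\xi_*'$ in $W^s(p)$.

By Step 1, $W$ is transverse to the vertical direction. So near $\xi$ it is a $C^1$ graph $x^u=\eta(x^s,x^c)$. Define
$$\kappa(x^s,x^c)=c_p\big(g^{k'}(x^s,x^c,\eta(x^s,x^c))\big).$$
The slice $x^s=0$ of $W$ parametrizes an arc of $X_{k'}$. By (8) and continuity,
$$\kappa>0\quad\text{and}\quad\partial\kappa/\partial x^c<0\qquad\text{near }(0,\beta^{-\ell}c_*).$$

Consider the iterate $g^{k''}=B^{n-\ell}T_1A^mT_2$. It sends a point $(0,t,x^u)\in W^u(q)$ following this itinerary to $(e_m,\theta_m(t),J_m(x^u))$, where $J_m$ is an invertible affine map and
$$e_m=(B^s)^{n-\ell}e^s,\qquad \theta_m(t)=\beta^{n-\ell}a\lambda^m\big(1+b(t-1)\big).$$
Along the subsequence, $e_m\to0$ and $\theta_m(1)\to\beta^{-\ell}c_*$. Also $\theta_m'<0$, because $a>0$ and $b<0$.

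Fix a large $m$ in the subsequence. For $t$ near $1$ put
$$\xi(t)=\big(0,\ t,\ J_m^{-1}\eta(e_m,\theta_m(t))\big).$$
These points do follow the itinerary, since $(A^u)^{-m}$ and $(B^u)^{-(n-\ell)}$ tend to $0$. By construction $g^{k''}\xi(t)\in W$. So they give an arc of $X_{k'+k''}$ on which
$$c_q=t>0,\qquad c_p=\kappa(e_m,\theta_m(t))>0,\qquad \frac{dc_p}{dc_q}=\frac{\partial\kappa}{\partial x^c}\,\theta_m'>0.$$
This contradicts (8), and proves Theorem C(a).

### Proof of Theorem C(b)

Suppose the chain class of $p$ and $q$ has a dominated splitting $E_1\oplus E_2\oplus E_3$ with dimensions $s,1,u$. Chain classes vary upper semicontinuously, and domination persists on nearby invariant sets. So for every $h$ near $f$, the classes of $p_h$ and $q_h$ carry such splittings.

A homoclinic orbit of $O(p_h)$ lies in the class of $p_h$. Along it, the stable and unstable manifolds are tangent to $E_1\oplus E_2$ and $E_3$. Along a homoclinic orbit of $O(q_h)$, they are tangent to $E_1$ and $E_2\oplus E_3$. All these homoclinic orbits are therefore transverse, contradicting (a). ∎

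**Remark.** In Theorem C(a), "or" cannot be replaced by "and". In the model, take $\mu$ larger than $\sup\|DF_0\|$ and $\sup\|DF_1\|$. Then the splitting $\mathbb R^j\oplus\mathbb R^{d-j}$ is dominated on $\Lambda_F$, so no nearby diffeomorphism has a homoclinic tangency of $p$. Thus a fragile cycle can have one of the two dominations in Theorem C(b), but never both.

## References

Numbered statements in [BD12] and [BDK] refer to the arXiv versions.

[BCGP] C. Bonatti, S. Crovisier, N. Gourmelon, R. Potrie, *Tame dynamics and robust transitivity*, arXiv:1112.1002.

[BCVW] C. Bonatti, S. Crovisier, G. Vago, A. Wilkinson, *Local density of diffeomorphisms with large centralizers*, Ann. Sci. Éc. Norm. Supér. 41 (2008); arXiv:0709.4319.

[BD03] C. Bonatti, L. J. Díaz, *On maximal transitive sets of generic diffeomorphisms*, Publ. Math. IHÉS 96 (2003), 171–197.

[BD08] C. Bonatti, L. J. Díaz, *Robust heterodimensional cycles and $C^1$-generic dynamics*, J. Inst. Math. Jussieu 7 (2008), 469–525.

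[BD12] C. Bonatti, L. J. Díaz, *Fragile cycles*, J. Differential Equations 252 (2012); arXiv:1103.3255.

[BDK] C. Bonatti, L. J. Díaz, S. Kiriki, *Stabilization of heterodimensional cycles*, Nonlinearity 25 (2012); arXiv:1104.0980.

[BDKLP] P. G. Barrientos, L. J. Díaz, Y. Ki, C. Lizana, S. A. Pérez, *Robust heterodimensional cycles of co-index two via split blending machines*, arXiv:2511.12412.

[DHRS] L. J. Díaz, V. Horita, I. Rios, M. Sambarino, *Destroying horseshoes via heterodimensional cycles: generating bifurcations inside homoclinic classes*, Ergodic Theory Dynam. Systems 29 (2009).

[H] S. Hayashi, *Connecting invariant manifolds and the solution of the $C^1$ stability and $\Omega$-stability conjectures for flows*, Ann. of Math. 145 (1997), 81–137.

[HPS] M. Hirsch, C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977.

[I] M. C. Irwin, *On the stable manifold theorem*, Bull. London Math. Soc. 2 (1970), 196–198.

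[LT] D. Li, D. Turaev, *Persistence of heterodimensional cycles*, Invent. Math. 236 (2024); arXiv:2105.03739.

[P] R. Palais, *Extending diffeomorphisms*, Proc. Amer. Math. Soc. 11 (1960), 274–277.

[WX] L. Wen, Z. Xia, *$C^1$ connecting lemmas*, Trans. Amer. Math. Soc. 352 (2000), 5213–5230.
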